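\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rank}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Hr}[1]{\mathcal H_{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Nebbia's conjecture and Radu groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

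\begin{document}
\maketitle

\section{Introduction and main results}

Let $G$ be a totally disconnected locally compact group. Much of its representation theory depends on the size of the spaces $\Hr{\pi}^K$ of vectors fixed by a compact open subgroup $K$ in an irreducible unitary representation $\pi$. The group is called \textbf{uniformly admissible} if, for each $K$, the dimension of $\Hr{\pi}^K$ has a finite bound that does not depend on $\pi$. It is called \textbf{CCR} if $\pi(f)$ is a compact operator whenever $\pi$ is irreducible and $f\in L^1(G)$. One has the implications
$$\textbf{uniformly admissible}\ \Rightarrow\ \textbf{CCR}\ \Rightarrow\ \textbf{Type I}.$$
For groups acting on a tree, these properties are governed by the action on the boundary. A tree is \textbf{thick} if its vertices have degree at least $3$. Following Ol'shanskii's work on the full automorphism group of a regular tree \cite{Ols77}, Nebbia \cite{Neb99} proposed a statement whose usual form is the following.

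\begin{conjecture*}[Nebbia's conjecture]
If a closed group of automorphisms of a thick locally finite tree is $2$-transitive on the boundary, then it is CCR.
\end{conjecture*}

The first evidence came from rank one algebraic groups over local fields \cite{Ber74} and from groups with the Tits independence property \cite{Ama03}. A converse was obtained by Caprace, Kalantar and Monod \cite{CKM23}. The main theorem of Semal's work on the conjecture, \cite[Chapter 6]{Sem23} and \cite{Sem22}, concerns the \textbf{Radu groups}. These are the groups as in the conjecture whose local actions contain the alternating groups. He proved that they are uniformly admissible when the degrees of the tree are at least $6$, and deduced the conjecture for a set of degrees of density one. His argument uses Radu's classification \cite{Rad17} and goes through a description of all the cuspidal representations of the simple Radu groups.

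The conjecture was recently settled by Houdayer and Morando \cite{HM26} by means of von Neumann algebras. They first show that the group von Neumann algebra is amenable, using a growth criterion of Kirchberg and Vaillant. They then prove that amenable amalgamated free products of atomic von Neumann algebras with integral traces are of Type I. Polynomial identities finally carry the information from the regular representation to all the others.

This paper gives an elementary proof of their result, and therefore of Semal's theorem.

\begin{theoremletter}\label{thm A}
Let $T$ be a thick locally finite tree and let $G\leq \Aut(T)$ be a closed subgroup that is $2$-transitive on $\partial T$. Then $G$ is uniformly admissible and CCR. In particular, this holds for every Radu group.
\end{theoremletter}

The proof takes place in the convolution algebra $\A$ of locally constant compactly supported functions on $G$. By removing leaves from a finite tree, we show that each left ideal of $\A$ is a direct sum of modules induced from stabilisers of vertices and edges. It follows that the projection onto the $K$-invariant vectors is a finite sum of idempotents $e$ for which $e\A e$ has no zero divisors. These algebras grow at most linearly, so they are algebras of matrices over $\C(t)$. This bounds the rank of $\pi(e)$.

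Beyond basic facts on compact groups and unitary representations, we use only a standard lemma of Burger and Mozes (Lemma \ref{lem BM}) and von Neumann's density theorem. No classification of groups or of representations is needed, and none is obtained. With the help of two classical theorems of algebra, the same argument also gives an explicit bound.

\begin{theoremletter}\label{thm B}
Let $T$ and $G$ be as in Theorem \ref{thm A}, let $o$ be a vertex of maximal degree and let $\mu$ be a Haar measure on $G$. For every compact open subgroup $K\leq G$ and every irreducible unitary representation $\pi$ of $G$, one has
$$\dim \Hr{\pi}^K\leq \frac{\mu(\Fix_G(o))}{\mu(K)}.$$
\end{theoremletter}

Several of the ideas have earlier sources. Slow growth, the discreteness of traces and polynomial identities all appear in \cite{HM26}. The use of such identities to bound dimensions goes back to Kaplansky \cite{Kap49} and Godement \cite{God52}. Proposition \ref{prop ideals} is an analogue for $\A$ of Bergman's theorem on modules over coproducts of rings \cite{Bgm74}. Its proof is in the spirit of Hog-Angeloni's geometric treatment of ideals in group algebras of free groups \cite{HA90} and of Weissman's induction theorem \cite{Wei19}. Proposition \ref{prop matrices} rests on the easy case, that of domains, of a theorem of Small and Warfield \cite{SW84}; see also \cite{Len94}. Both propositions are proved here in full. Our contribution is to observe that together they replace the amenability criterion and the structure theory of free products used in \cite{HM26}.

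\subsection*{Structure of the paper}
Section \ref{sec prelim} sets up the notation. The left ideals and the idempotents of $\A$ are studied in Section \ref{sec ideals}, and the algebras $e\A e$ in Section \ref{sec growth}. Theorems \ref{thm A} and \ref{thm B} are deduced in Section \ref{sec proofs}.

\section{Preliminaries}\label{sec prelim}

From now on, $T$ and $G$ are as in Theorem \ref{thm A}. This section collects the standard facts that we need about $G$ and its convolution algebra.

\subsection{The action on the tree}

The hypothesis on the boundary is used only through the following result.

\begin{lemma}[{\cite[Lemma 3.1.1]{BM00}}]\label{lem BM}
For each vertex $v$ of $T$, the group $\Fix_G(v)$ is transitive on every sphere centred at $v$.
\end{lemma}

In particular, $G$ is transitive on the edges of $T$ and has at most two orbits of vertices. Fix a vertex $o$ of maximal degree. Let $X$ be the set of vertices of the barycentric subdivision of $T$, that is, the vertices of $T$ and the midpoints of its edges. We write $d$ for the graph distance of this subdivision, $B(x,n)$ for the closed ball of radius $n$ around $x\in X$, and $G_x$ for the stabiliser of $x$, which is compact and open. Any two points of the orbit $Go$ are at even distance.

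Put $|g|=d(o,go)$, so that $|gh|\leq |g|+|h|$ and $|g^{-1}|=|g|$. Lemma \ref{lem BM} shows that
\begin{equation}\label{eq cartan}
|g|=|h|\quad\Longrightarrow\quad h\in G_o\,g\,G_o.
\end{equation}
Hence $g^{-1}\in G_ogG_o$ for all $g$. The modular function is trivial on $G_o$, so it takes the same value at $g$ and at $g^{-1}$. Thus $G$ is unimodular.

Let $\mu$ be the Haar measure with $\mu(G_o)=1$. The pointwise stabilisers of the edges of $T$ are conjugate, so they all have the same measure $m$. The stabiliser of a vertex $v$ has measure $\deg(v)\,m$, and that of a midpoint has measure at most $2m$. By the choice of $o$, we get
\begin{equation}\label{eq volume}
\mu(G_x)\leq 1\qquad\forall x\in X.
\end{equation}

\subsection{The Hecke algebra}

\begin{definition}
The \textbf{Hecke algebra} $\A$ of $G$ is the space of locally constant compactly supported functions $G\to\C$, with the product
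$$(ab)(g)=\int_G a(h)\,b(h^{-1}g)\,\mathrm d\mu(h).$$
Its \textbf{trace} is the linear form $\tau(a)=a(1_G)$.
\end{definition}

Since $G$ is unimodular, $\tau(ab)=\tau(ba)$. For a compact open subgroup $K$, the function $e_K=\mu(K)^{-1}\mathbf 1_K$ is an idempotent with $\tau(e_K)=\mu(K)^{-1}$. Every element of $\A$ is bi-invariant under some compact open subgroup.

By a \textbf{module} we mean a complex representation of $G$ in which each vector has an open stabiliser. The algebra $\A$ acts on it by $aw=\int_G a(g)\,gw\,\mathrm d\mu(g)$. The $G$-invariant subspaces and the $G$-equivariant linear maps are exactly the $\A$-submodules and the $\A$-linear maps. For instance, $\A$ is a module under left translations, and its submodules are its left ideals.

A module is \textbf{projective} if every surjective morphism onto it has a section. This property passes to direct sums. If $e\in\A$ is an idempotent, every morphism $\varphi:\A e\to M$ is given by $\varphi(a)=a\varphi(e)$. Moreover, $\A e$ is projective: if a morphism onto $\A e$ sends $w$ to $e$, then $a\mapsto aw$ is a section.

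Let $x\in X$ and let $\sigma$ be an irreducible representation of the profinite group $G_x$ that factors through a finite quotient. A module $M$ is \textbf{induced} from $\sigma$ if it contains a $G_x$-invariant subspace $W\simeq\sigma$ with $M=\bigoplus_{gG_x\in G/G_x}gW$. This determines $M$ up to isomorphism.

\begin{lemma}\label{lem induced}
The module induced from $\sigma$ is isomorphic to $\A p$ for some idempotent $p\in\A$ with $\tau(p)\geq1$.
\end{lemma}

\begin{proof}
Take an invariant inner product and a unit vector $\xi$ for $\sigma$. Set
$$p(g)=\frac{\dim\sigma}{\mu(G_x)}\,\langle \xi,\sigma(g)\xi\rangle\quad\text{if } g\in G_x,\qquad p(g)=0\quad\text{otherwise}.$$
Schur's orthogonality relations show that $p$ is an idempotent, and \eqref{eq volume} gives $\tau(p)\geq1$. The left translates of $p$ by $G_x$ span a copy $W$ of $\sigma$. The module $\A p$ is generated by $p$, so it is the sum of the spaces $gW$. This sum is direct because the functions in $gW$ are supported in $gG_x$.
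\end{proof}

\section{Left ideals and idempotents of the Hecke algebra}\label{sec ideals}

In this section we split $e_K$ into finitely many idempotents $e$ such that $e\A e$ has no zero divisors. The following result is the heart of the proof.

\begin{proposition}\label{prop ideals}
Every left ideal $L$ of $\A$ is isomorphic to a direct sum of modules $\A p$, where each $p$ is an idempotent with $\tau(p)\geq1$. In particular, $L$ is projective.
\end{proposition}

\begin{proof}
To each $a\in\A$ we attach the finite set $S(a)=\{go: a(g)\neq0\}\subseteq X$. For $x\in X$ and $n\geq-1$, let
$$L(x,n)=\{a\in L: S(a)\subseteq B(x,n)\}\qquad\text{and}\qquad L_n=\sum_{x\in X}L(x,n).$$
We have $gL(x,n)=L(gx,n)$ for all $g\in G$. Hence $0=L_{-1}\subseteq L_0\subseteq L_1\subseteq\cdots$ are submodules, and their union is $L$. Fix $n\geq0$ and let $W_x$ be the image of $L(x,n)$ in $L_n/L_{n-1}$. We claim that
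\begin{equation}\label{eq direct}
L_n/L_{n-1}=\bigoplus_{x\in X}W_x.
\end{equation}

Suppose that a finite sum $\sum_x a_x$ with $a_x\in L(x,n)$ lies in $L_{n-1}$. We must show that each $a_x$ lies in $L_{n-1}$. After subtracting from each $a_x$ a suitable element of $L(x,n-1)$, we may assume that the sum is zero. After adding zero terms, we may assume that it is indexed by the vertex set $F\subseteq X$ of a finite subtree of the subdivision. We argue by induction on $|F|$, the case $|F|=1$ being trivial.

Let $x$ be a leaf of $F$ and let $y$ be its neighbour in $F$. Consider a point $u\in S(a_x)$. Since $\sum_{z\in F}a_z=0$, this point also belongs to $S(a_z)$ for some $z\in F-\{x\}$. So $B(u,n)$ contains $x$ and $z$. Balls are convex and $y$ lies on the geodesic from $x$ to $z$, hence $B(u,n)$ contains $y$. This shows that
$$a_x\in L(x,n)\cap L(y,n).$$
The distances from $x$ to the points of $Go$ all have the same parity, and those from $y$ have the other parity. Therefore one of these two vertices, say $w$, is at distance exactly $n$ from no point of $Go$. We get $a_x\in L(w,n)=L(w,n-1)\subseteq L_{n-1}$. Now remove $x$ from $F$ and replace $a_y$ by $a_y+a_x$, which is still in $L(y,n)$. By induction, $a_y+a_x$ and all the remaining terms lie in $L_{n-1}$, and hence so does $a_y$. This proves \eqref{eq direct}.

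Choose one point $x$ in each $G$-orbit of $X$. As $G_x$ is compact and acts on $W_x$ with open stabilisers, $W_x$ is a direct sum of irreducible representations of finite quotients of $G_x$. Since $gW_x=W_{gx}$, the equality \eqref{eq direct} says that $L_n/L_{n-1}$ is the direct sum of the modules induced from these representations. By Lemma \ref{lem induced}, it is a direct sum of modules $\A p$ with $\tau(p)\geq1$. In particular it is projective, so $L_{n-1}$ has a complement $C_n\simeq L_n/L_{n-1}$ in $L_n$. Then $L=\bigoplus_{n\geq0}C_n$ has the required form.
\end{proof}

Two idempotents $e',e''$ are \textbf{orthogonal} if $e'e''=e''e'=0$. A non-zero idempotent is \textbf{primitive} if it is not the sum of two non-zero orthogonal idempotents.

\begin{corollary}\label{cor sum}
For every compact open subgroup $K\leq G$, the idempotent $e_K$ is a sum of at most $\mu(K)^{-1}$ primitive idempotents.
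\end{corollary}

\begin{proof}
We first show that $\tau(e)\geq1$ for each non-zero idempotent $e\in\A$. Proposition \ref{prop ideals} gives $\A e\simeq\bigoplus_i\A p_i$ with $\tau(p_i)\geq1$. This sum is non-empty, and it is finite because $\A e$ is generated by one element. The projections $\A e\to\A p_i$ and the inclusions $\A p_i\to\A e$ are right multiplications by elements $u_i\in e\A p_i$ and $v_i\in p_i\A e$. These satisfy $\sum_iu_iv_i=e$ and $v_iu_i=p_i$. Hence
$$\tau(e)=\sum_i\tau(u_iv_i)=\sum_i\tau(p_i)\geq1.$$

Consequently, if $e_K=e_1+\dots+e_s$ with pairwise orthogonal non-zero idempotents $e_i$, then $s\leq\tau(e_K)=\mu(K)^{-1}$. Take such a decomposition with $s$ maximal. Each $e_i$ is then primitive, since splitting it would give a longer one.
\end{proof}

\begin{corollary}\label{cor domain}
If $e\in\A$ is a primitive idempotent, then $e\A e$ has no zero divisors.
\end{corollary}

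\begin{proof}
The module $\A e$ is indecomposable. Indeed, the two projections of a direct sum decomposition are right multiplications by orthogonal idempotents with sum $e$. Now let $b\in e\A e$ be non-zero. The map $a\mapsto ab$ sends $\A e$ onto the non-zero left ideal $\A b$, which is projective by Proposition \ref{prop ideals}. Its kernel is therefore a proper direct summand of $\A e$, and so it is zero.
\end{proof}

\section{Linear growth and polynomial identities}\label{sec growth}

Throughout this section, $e\in\A$ is a primitive idempotent and $D=e\A e$. This is an algebra with unit $e$. Let $D_n$ be the space of functions in $D$ that are supported in $\{g\in G:|g|\leq n\}$. The union of the $D_n$ is $D$, and $D_nD_m\subseteq D_{n+m}$.

\begin{lemma}\label{lem growth}
There is a constant $c$ such that $\dim D_n\leq c(n+1)$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Choose an open subgroup $U\leq G_o$ under which $e$ is bi-invariant. All the elements of $D$ are then $U$-bi-invariant. By \eqref{eq cartan}, the set $\{g\in G:|g|\leq n\}$ consists of at most $n+1$ double cosets of $G_o$. Each of them is a union of at most $[G_o:U]^2$ double cosets of $U$. So one can take $c=[G_o:U]^2$.
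\end{proof}

The \textbf{standard polynomial} of degree $N$ is
$$P_N(x_1,\dots,x_N)=\sum_{\alpha\in\Sym(N)}\sgn(\alpha)\,x_{\alpha(1)}\cdots x_{\alpha(N)}.$$

\begin{proposition}\label{prop matrices}
The algebra $D$ embeds in $M_r(\C(t))$ for some integer $r$. In particular, $P_N$ vanishes identically on $D$ for $N=r^2+1$.
\end{proposition}

\begin{proof}
If $D=\C e$, take $r=1$. Otherwise choose $t\in D-\C e$, say $t\in D_\ell$. A non-zero polynomial in $t$ is a non-zero scalar times a product of factors $t-\lambda e$, so it is non-zero by Corollary \ref{cor domain}. Thus $t$ generates a polynomial ring $\C[t]\subseteq D$. By the same corollary, $D$ is torsion free as a right $\C[t]$-module. It therefore embeds in the $\C(t)$-vector space
$$E=D\otimes_{\C[t]}\C(t),$$
which it spans. Suppose that $b_1,\dots,b_k\in D$ are linearly independent over $\C(t)$, and choose $m$ such that they lie in $D_m$. The elements $b_it^j$ with $1\leq i\leq k$ and $0\leq j\leq n$ are linearly independent over $\C$ and belong to $D_{m+n\ell}$. Lemma \ref{lem growth} gives
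$$k(n+1)\leq c(m+n\ell+1)\qquad\forall n\geq0,$$
whence $k\leq c\ell$. So $E$ has finite dimension $r$ over $\C(t)$. The action of $D$ on $E$ by left multiplication is $\C(t)$-linear, and it is faithful because $be=b$. This is the desired embedding.

Finally, $P_N$ is an alternating $\C(t)$-multilinear map on the space $M_r(\C(t))$, which has dimension $r^2$. It vanishes when $N>r^2$.
\end{proof}

\section{The groups are uniformly admissible}\label{sec proofs}

It remains to transfer the identities of Section \ref{sec growth} to the unitary representations of $G$. For such a representation $\pi$ and for $a\in\A$, we write $\pi(a)=\int_Ga(g)\pi(g)\,\mathrm d\mu(g)$. The operator $\pi(e_K)$ is the orthogonal projection onto $\Hr{\pi}^K$.

\begin{lemma}\label{lem transfer}
Let $e\in\A$ be an idempotent such that $P_N$ vanishes on $e\A e$, and let $\pi$ be an irreducible unitary representation of $G$. If $\rk\pi(e)\geq n$, then $P_N$ vanishes on $M_n(\C)$.
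\end{lemma}

\begin{proof}
Since $\A$ is dense in $L^1(G)$, the $*$-algebra $\pi(\A)$ is non-degenerate and has the same commutant as $\pi(G)$. This commutant consists of the scalars by Schur's lemma. By von Neumann's density theorem, $\pi(\A)$ is strongly dense in the algebra $\mathcal L(\Hr{\pi})$ of bounded operators. Hence $\pi(e\A e)$ is strongly dense in $\mathcal B=\pi(e)\mathcal L(\Hr{\pi})\pi(e)$. The map $P_N$ is strongly continuous in each variable separately. Passing to the limit in one variable at a time, we see that it vanishes on $\mathcal B$.

Now choose orthonormal vectors $\xi_1,\dots,\xi_n$ in the range of $\pi(e)$. The operators $E_{ij}:\eta\mapsto\langle\pi(e)\eta,\xi_j\rangle\xi_i$ are non-zero, belong to $\mathcal B$ and satisfy $E_{ij}E_{kl}=\delta_{jk}E_{il}$. They span a copy of $M_n(\C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
Let $K\leq G$ be a compact open subgroup. By Corollary \ref{cor sum}, we can write $e_K=e_1+\dots+e_s$ with each $e_i$ primitive. Proposition \ref{prop matrices} provides integers $N_i$ such that $P_{N_i}$ vanishes on $e_i\A e_i$. On the other hand, $P_N$ does not vanish on $M_{N+1}(\C)$, because the matrix units satisfy
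$$P_N(E_{12},E_{23},\dots,E_{N,N+1})=E_{1,N+1}.$$
Lemma \ref{lem transfer} thus gives $\rk\pi(e_i)\leq N_i$ for every irreducible unitary representation $\pi$. Therefore
$$\dim\Hr{\pi}^K=\rk\pi(e_K)\leq N_1+\dots+N_s,$$
and the right-hand side does not depend on $\pi$. So $G$ is uniformly admissible.

Each $a\in\A$ satisfies $a=e_Ka$ for some $K$, so $\pi(a)$ has finite rank. As $\A$ is dense in $L^1(G)$, the operator $\pi(f)$ is compact for all $f\in L^1(G)$. Hence $G$ is CCR.
\end{proof}

The explicit bound requires the following two classical results, which were not used above.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Posner's theorem} \cite[Theorem 13.6.5]{MR01}. Let $R$ be a prime ring satisfying a polynomial identity, let $Z$ be its centre and let $k$ be the field of fractions of $Z$. Then $R$ embeds in $R\otimes_Zk$, which is a finite dimensional central simple algebra over $k$.
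\item \textbf{Tsen's theorem} \cite[Chapter II, \S3]{Ser97}. If a field $k$ has transcendence degree at most $1$ over $\C$, then every finite dimensional central division algebra over $k$ is equal to $k$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm B}]
We may normalise $\mu$ as in Section \ref{sec prelim}. Let $e$ be a primitive idempotent, let $Z$ be the centre of $D=e\A e$ and let $k$ be its field of fractions. If $z,w\in Z\cap D_\ell$ were algebraically independent over $\C$, the $n^2$ monomials $z^iw^j$ with $1\leq i,j\leq n$ would be linearly independent in $D_{2n\ell}$. This contradicts Lemma \ref{lem growth} for large $n$. So $k$ has transcendence degree at most $1$ over $\C$.

By Corollary \ref{cor domain} and Proposition \ref{prop matrices}, Posner's theorem applies to $D$. The finite dimensional central $k$-algebra $D\otimes_Zk$ has no zero divisors, so it is a division algebra. By Tsen's theorem it equals $k$. Thus $D$ is commutative, that is, $P_2$ vanishes on $D$. Since $M_2(\C)$ is not commutative, Lemma \ref{lem transfer} gives $\rk\pi(e)\leq1$. Corollary \ref{cor sum} now yields $\dim\Hr{\pi}^K\leq\mu(K)^{-1}$.
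\end{proof}

\end{document}
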